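\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\rk{\operatorname{rk}}
\def\rank{\operatorname{rank}}
\def\tr{\operatorname{tr}}
\def\id{\operatorname{id}}
\def\ad{\operatorname{ad}}
\def\Ind{\operatorname{Ind}}
\def\Prim{\operatorname{Prim}}
\def\Aut{\operatorname{Aut}}
\def\St{\operatorname{St}}
\def\HH{\mathcal{H}}
\def\K{\mathcal{K}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\s{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fr{\mathfrak{r}}
\def\ft{\mathfrak{t}}
\def\fv{\mathfrak{v}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
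\numberwithin{equation}{section}

\begin{document}

\title[Upper multiplicity and bounded trace for Lie groups]
{Upper multiplicity and bounded trace for the $C^*$-algebras of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simply connected Lie groups, and the connected linear Lie groups, whose $C^*$-algebras have bounded trace. They are the groups which are locally the product of a semisimple group and a group $H\ltimes N$, where $H$ has compact Lie algebra, $N$ is nilpotent, the orbits of $H$ in $N$ are compact, and the $H$-invariant integrable functions on $N$ commute. The answer is the same for the reduced $C^*$-algebra. In particular, a connected real algebraic group has a bounded-trace $C^*$-algebra if and only if it forms a Gelfand pair with a maximal compact subgroup. For an arbitrary connected Lie group we show that the upper multiplicity of the trivial representation is either $1$ or $\infty$, and we decide which value occurs.
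\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are second countable and locally compact, and their representations are unitary unless stated otherwise. A $C^*$-algebra $A$ has \emph{bounded trace} if the positive elements $a$ for which $\pi\mapsto\tr\pi(a)$ is bounded on the spectrum $\hat A$ span a dense ideal. This property is weaker than Fell's condition and stronger than liminality. It holds precisely when every $\pi\in\hat A$ has finite upper multiplicity $M_U(\pi)$ \cite{A,ASS}.

Archbold and an Huef \cite{AaH} characterised the crossed products $A\rtimes_\alpha G$ which have continuous trace, are Fell algebras, or have bounded trace, provided that $G$ acts freely on $\Prim A$. Once stability groups appear, one has to answer the same questions for group $C^*$-algebras. For connected Lie groups, the Type I property, liminality and the Hausdorff property of the dual have long been understood (see, for example, \cite{AuK,MR,P,BS}). For bounded trace we know only of results for particular classes. The property holds for semisimple groups, by work of Mili\v{c}i\'{c} \cite{Mil}, and for motion groups. It fails for every non-abelian simply connected nilpotent group: there $M_U(\pi)$ is finite exactly when the coadjoint orbit of $\pi$ has maximal dimension \cite{Lud,AKLSS}. (The trace class groups of \cite{DvD} are defined by a condition on each representation separately, with no uniformity over the dual.)

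In this paper we show that bounded trace is governed by Gelfand pairs. We single out the Lie algebras of \emph{Gelfand type} (Definition~\ref{def-gelfand}), and prove that if a connected Lie group $G$ is simply connected or linear, then the following are equivalent: (i) $C^*(G)$ has bounded trace, (ii) $C^*_r(G)$ has bounded trace, and (iii) the Lie algebra of $G$ is of Gelfand type (Theorem~\ref{thm-main}). For a connected real algebraic group, (iii) says that $(G,K)$ is a Gelfand pair, where $K$ is a maximal compact subgroup (Corollary~\ref{cor-algebraic}). The groups in question can therefore be read off from the classification of Gelfand pairs by Vinberg and Yakimova \cite{V,Y}.

The heart of the paper is a local result. For amenable $G$, finiteness of the single number $M_U(1_G)$ already forces the whole structure (Theorem~\ref{thm-amenable}). Finite multiplicity gives a polynomial identity in a hereditary subalgebra of $C^*(G)$. We show that the identity survives a contraction of $G$ to the graded nilpotent group which describes it at infinity, and that there it implies commutativity. The use of polynomial identities to control dimensions of representations goes back to Kaplansky \cite{Kap} and Godement \cite{God}, and the contraction is the one familiar from Pansu's work \cite{Pan}. We go on to compute $M_U(1_G)$ for every connected Lie group; it is always $1$ or $\infty$ (Theorem~\ref{thm-trivial}). We also decide when a crossed product $C^*(N)\rtimes K$ of a nilpotent group algebra by a compact connected group of automorphisms of $N$ is a Fell algebra (Corollary~\ref{cor-fell}), and obtain a restriction on the stability groups of every transformation group whose $C^*$-algebra has bounded trace (Corollary~\ref{cor-general}).

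One case is not settled. If a central torus of $G$ has a Lie algebra which meets $[\g,\g]$ non-trivially, then Theorem~\ref{thm-main} gives a necessary condition and a sufficient condition for bounded trace, and \S\ref{sec-examples} shows that neither is a characterisation.

\subsection*{Notation and preliminaries}
For the multiplicity $M_U(\pi)$, and the multiplicities $M_U(\pi,(\pi_n))$ and $M_L(\pi,(\pi_n))$ relative to a sequence, see \cite{A,ASS}. For $a\in A$ we put
\[
\rk(a)=\sup\{\rank\sigma(a):\sigma\in\hat A\}.
\]
We use \cite[Theorems~2.5 and 2.6]{ASS} in the following form. (In \cite{ASS} the rank is bounded on a neighbourhood of $\pi$. To bound it everywhere, multiply by an element of the ideal corresponding to that neighbourhood.)

\begin{thm}\textup{(Archbold, Somerset and Spielberg)}\label{thm-ass}
Let $A$ be a $C^*$-algebra. For $\pi\in\hat A$,
\[
M_U(\pi)=\min\{\rk(a):a\in A,\ \pi(a)\neq0\}.
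\]
Moreover, $A$ has bounded trace if and only if $M_U(\pi)<\infty$ for all $\pi\in\hat A$.
\end{thm}

Similarly, $A$ is a Fell algebra if and only if $M_U(\pi)=1$ for all $\pi$ \cite[Theorem~4.6]{A}.

\begin{remark}\label{rem-basic}
We record three consequences.

(1) Upper multiplicity does not increase on passing to a quotient of $A$. It is unchanged if the spectrum of the quotient is a neighbourhood of $\pi$.

(2) The elements with $\rk(a)<\infty$ form an ideal. Thus $A$ has bounded trace if and only if this ideal is dense, or equivalently contains the Pedersen ideal. So bounded trace passes to quotients, and to the tensor product of two algebras which have it. It also passes to a $C^*$-subalgebra $B$: for $b\in B^+$ and $\epsilon>0$ the element $(b-\epsilon)_+$ is in the Pedersen ideal of $A$, and every irreducible representation of $B$ is contained in the restriction of one of $A$.

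(3) If $M_U(\pi)<\infty$, then $\pi$ belongs to the spectrum of a liminal ideal. That spectrum is open and $\mathrm{T}_1$, so $\pi$ is not in the closure of any other point of $\hat A$.
\end{remark}

The trivial representation of $G$ is $1_G$. A representation is \emph{tempered} if it factors through $C^*_r(G)$. Lie algebras are denoted by German letters, and $U(\g)$ is the complex enveloping algebra. A Lie algebra is \emph{compact} if it is the Lie algebra of some compact group, and a Lie group is \emph{linear} if it has a faithful finite-dimensional (not necessarily unitary) representation. For a connected Lie group $G$ we write $T$ for the largest central torus, and $\ft$ for its Lie algebra.

Let a compact connected Lie group $K$ act by automorphisms on a simply connected nilpotent Lie group $N$. Then $(K,N)$ is a \emph{Gelfand pair} if the convolution algebra $L^1(N)^K$ is commutative. The first part of the next theorem is a case of \cite[Theorem~8.3.1]{Wolf}, and the second is \cite[Theorem~2.4]{BJR}.

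\begin{thm}\textup{(Thomas; Benson, Jenkins and Ratcliff)}\label{thm-bjr}
The pair $(K,N)$ is a Gelfand pair if and only if $U(\n)^K$ is commutative. In that case $N$ has step at most two.
\end{thm}

We identify $N$ with $\n$ by the exponential map. Let $\n=\n^1\supset\n^2\supset\cdots$ be the lower central series, and choose a $K$-invariant complement $\fv_j$ of $\n^{j+1}$ in $\n^j$. For $r>0$ the \emph{dilation} $\delta_r$ is the linear map which multiplies $\fv_j$ by $r^j$. The dilations commute with $K$, and they are automorphisms if $N$ has step at most two.

\begin{defn}\label{def-gelfand}
A real Lie algebra $\g$ is \emph{of Gelfand type} if
\[
\g\cong\s\oplus(\h\ltimes\n),
\]
where $\s$ is semisimple, $\h$ is compact, $\n$ is nilpotent, and the corresponding simply connected groups $H$ and $N$ satisfy:
\begin{enumerate}
\item the orbits of $H$ in $N$ are compact; and
\item $L^1(N)^H$ is commutative.
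\end{enumerate}
\end{defn}

By (1), the closure $K$ of the image of $H$ in $\Aut N$ is compact, and then (2) says that $(K,N)$ is a Gelfand pair. The image itself need not be closed (Example~\ref{ex-dense}).

\section{Gelfand pairs and upper bounds for multiplicities}

We begin with the sufficiency of our condition.

\begin{thm}\label{thm-sufficient}
Let $G$ be a connected Lie group whose Lie algebra is of Gelfand type. Then $C^*(G)$ has bounded trace and $M_U(1_G)=1$.
\end{thm}

Two lemmas are needed. For the first, let $H$ be a connected Lie group with compact Lie algebra, acting linearly on $\n$ so that the closure $K$ of its image is compact. Let $M\subset K$ be a principal stability group. Thus every stability group contains a conjugate of $M$, with equality on a dense open subset of $\n$. Let $\Lambda$ be the group of characters of $K$ which are trivial on $M$. Since $H$ is connected and has dense image in $K$, differentiation identifies $\Lambda$ with a subgroup of $\h^*$.

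\begin{lemma}\label{lem-orbits}
\begin{enumerate}
\item If $K$ acts on a non-zero continuous function on $\n$ by a character $\chi$, then $\chi\in\Lambda$. Every $\chi\in\Lambda$ arises in this way from a polynomial.
\item The orbits of $H$ in $\n$ are all compact if and only if $\Lambda$ is discrete in $\h^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function is non-zero at some point whose stability group is conjugate to $M$, so $\chi(M)=1$. Conversely, $\chi\in\Lambda$ defines a non-zero function of weight $\chi$ on an orbit $K/M$. Approximate it uniformly by a polynomial, and take the component of weight $\chi$.

(2) The image of $H$ is the product of a compact semisimple group and a central subgroup. Hence it contains $[K,K]$, and is normal in $K$. Each $H$-orbit is dense in a $K$-orbit, and is compact only if the two coincide. So all the $H$-orbits are compact if and only if $H$ maps onto the torus $D=K/[K,K]M$, that is, if and only if the map $\mathfrak d^*\to\h^*$ is injective. This map is injective on the lattice $\Lambda=\hat D$ of $\mathfrak d^*$. A linear map which is injective on a lattice carries it to a discrete group if and only if it is injective.
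\end{proof}

\begin{lemma}\label{lem-tensor}
Let $\Pi$ be an irreducible representation of a group, and $\tau$ a representation of dimension $d<\infty$. Then $\Pi\otimes\tau$ is a direct sum of at most $d^2$ irreducible representations.
\end{lemma}

\begin{proof}
Let $q\neq0$ be a projection in the commutant of $\Pi\otimes\tau$. The operator $d^{-1}(\id\otimes\tr)(q)$ commutes with $\Pi$, and so is a scalar $c(q)$. Now $c(q)1$ is the average of the conjugates of $q$ by the $d^2$ Weyl unitaries of $M_d(\C)$, one of which is $1$. Hence $c(q)\geq d^{-2}$. Since $c$ is additive and $c(1)=1$, there are at most $d^2$ mutually orthogonal projections of this kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sufficient}]
By Theorem~\ref{thm-ass} and Remark~\ref{rem-basic}, it is enough to consider separately the simply connected groups $G=H\ltimes N$ and the simply connected semisimple groups $G$. In the second case let $H$ be the inverse image of a maximal compact subgroup of the adjoint group. In both cases $H=H_c\times\R^m$ with $H_c$ compact and semisimple. So the sets $\tau\otimes V$, where $V$ is an open neighbourhood of the trivial character of $\R^m$, form a neighbourhood base at $\tau\in\hat H$. For $\Pi\in\hat G$, let $E_\Pi(\tau\otimes V)$ be the corresponding spectral projection of $\Pi|_H$. We will find $V$ such that
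\begin{equation}\label{eq-rank}
\rank E_\Pi(\tau\otimes V)\leq(\dim\tau)^3\qquad(\Pi\in\hat G,\ \tau\in\hat H).
\end{equation}
This suffices. Indeed, given $\Pi$, choose $\tau$ with $E_\Pi(\tau\otimes V)\neq0$. There exist $c$ in the ideal of $C^*(H)$ with spectrum $\tau\otimes V$, and $x\in C^*(G)$, such that $\Pi(cx)\neq0$. Then $M_U(\Pi)\leq\rk(cx)\leq(\dim\tau)^3$. For $\Pi=1_G$ we can take $\tau=1_H$.

Suppose first that $G$ is semisimple; this case is essentially in \cite{Mil}. By the theorems of Harish-Chandra and Lepowsky, $\Pi|_H$ is a direct sum in which each $\tau$ occurs at most $\dim\tau$ times (see \cite[Chapter~9]{Dix}). If $\tau\otimes\chi$ and $\tau\otimes\chi'$ both occur, then $\chi=\chi'$ on the centre $Z(G)$. Since $H/Z(G)$ is compact, its characters form a discrete group. Hence \eqref{eq-rank} holds for small $V$.

Now let $G=H\ltimes N$. By Lemma~\ref{lem-orbits}(2) we can choose $V$ so that its translates by $\Lambda$ are disjoint. Put $E=E_\Pi(1_H\otimes V)$. We claim that
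\begin{equation}\label{eq-average}
E\,\Pi(f)E=\Pi(f^\natural)E\qquad(f\in C_c(N)),
\end{equation}
where $f^\natural$ is the average of $f$ over $K$. The range of $E$ is fixed by $H_c$, so we may suppose that $f$ is $H_c$-invariant. By Fourier analysis on the torus $K/[K,K]$, we may then suppose that $K$ acts on $f$ by a character $\chi$, which lies in $\Lambda$. In that case $\Pi(f)E=E_\Pi(\chi\otimes V)\Pi(f)$. This gives \eqref{eq-average}, both sides being $0$ when $\chi\neq1$.

By \eqref{eq-average} and the commutativity of $L^1(N)^K$, the operators $E\,\Pi(f)\Pi(h)E$, for $f\in C_c(N)$ and $h\in H$, commute with one another. Since $\Pi$ is irreducible, their span is weakly dense in $B(E\HH_\Pi)$. Thus $\rank E\leq1$.

Finally, regard $\tau\in\hat H$ as a representation of $G$, of dimension $d$. Applying the last paragraph to the summands given by Lemma~\ref{lem-tensor}, we obtain
\[
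\rank E_\Pi(\tau\otimes V)=d\,\rank E_{\Pi\otimes\bar\tau}(1_H\otimes V)\leq d^3.\qedhere
\]
\end{proof}

\section{The upper multiplicity of the trivial representation of an amenable group}

The next theorem contains the main step of the converse.

\begin{thm}\label{thm-amenable}
Let $G$ be an amenable connected Lie group. The following are equivalent:
\begin{enumerate}
\item $M_U(1_G)<\infty$;
\item $M_U(1_G)=1$;
\item $\g/\ft$ is of Gelfand type;
\item $C^*(G/T)$ has bounded trace.
\end{enumerate}
\end{thm}

The proof rests on two propositions. The first adapts one direction of the theorem of Moore and Rosenberg on $\mathrm{T}_1$ primitive ideal spaces \cite{MR}. We include a proof because we need to know where in the dual the failure occurs.

\begin{prop}\label{prop-typeR}
Let $G$ be a connected Lie group, and let $\n_0$ be the nilradical of $\g$. Suppose that, for some $X\in\g$, the restriction of $\ad X$ to $\n_0$ has an eigenvalue with non-zero real part. Then there are distinct tempered $\pi,\pi'\in\hat G$ with $\pi'\in\overline{\{\pi\}}$. If $G$ is amenable, we can take $\pi'=1_G$.
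\end{prop}

\begin{proof}
The subgroup $N_0$ is closed, and $L=G/N_0$ has reductive Lie algebra $\fl$. The cohomology of $\fl$ with coefficients in a finite-dimensional semisimple module without invariants is zero \cite[Theorem~10]{HS}. In particular, extensions between non-isomorphic simple modules split. Hence every composition factor of the $\fl$-module $\n_0/[\n_0,\n_0]$ is also a quotient of it. The eigenvalues of $\ad X$ on $\n_0$ are sums of its eigenvalues on this module. So there is a simple quotient $W=\n_0/\n_1$ on which $X$ has an eigenvalue with non-zero real part.

Since $H^i(\fl,W)=0$ for $i=0,1,2$, the ideal $W$ of $\g/\n_1$ has a complementary subalgebra, and the automorphisms $e^{\ad w}$, $w\in W$, permute such subalgebras simply transitively. The action of $G$ on these subalgebras is therefore an affine action on $W$, in which $N_0$ acts as the group of all translations. Together with the quotient map onto $L$, it gives a homomorphism of $G$ onto $L\ltimes W$. The kernel lies in $N_0$ and so is amenable. Hence we may assume that $G=L\ltimes W$.

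Next we find a non-zero $v\in W^*$, and a one-parameter subgroup $(l_t)$ of $L$ which normalises the stability group $L_v$, such that $l_t\cdot v\to0$ as $t\to\infty$. If a non-compact simple ideal of $\fl$ acts non-trivially, it contains an element with a negative real eigenvalue on $W^*$. Let $(l_t)$ be generated by this element, and let $v$ be an eigenvector. Otherwise some central element of $\fl$ has an eigenvalue with negative real part on $W^*$. By simplicity all its eigenvalues have that real part. We let it generate $(l_t)$, and take any $v\neq0$.

Let $Q$ be the quotient of $L_v$ by its largest amenable closed normal subgroup. The identity component $Q_0$ is semisimple with trivial centre. The automorphisms of $Q$ induced by the $l_t$ are inner. To see this, compose them with inner automorphisms to obtain a path $(\theta_t)$ of automorphisms, starting at the identity, which are trivial on $Q_0$. For $q\in Q$, the element $q^{-1}\theta_t(q)$ lies in $Q_0$ and centralises $Q_0$, and so is trivial.

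Let $\sigma$ be an irreducible tempered representation of $Q$, regarded as a tempered representation of $L_v$. For $w\in W^*$ fixed by $L_v$, put
\[
\pi_w=\Ind_{L_v\ltimes W}^{G}(\sigma\otimes e^{iw}).
\]
These representations are tempered, and $\pi=\pi_v$ is irreducible by Mackey's theorem \cite[Proposition~8.27]{Wil}. Conjugation by $l_t$ fixes the class of $\sigma$, so $\pi\simeq\pi_{l_t\cdot v}$ for all $t$. By continuity of induction, $\pi$ weakly contains $\pi_0$. Let $\pi'$ be any irreducible representation weakly contained in $\pi_0$. It is trivial on $W$, and so differs from $\pi$. If $G$ is amenable, then $\sigma$ is trivial and $\pi_0$ weakly contains $1_G$.
\end{proof}

\begin{prop}\label{prop-contraction}
Let a compact connected Lie group $K$ act by automorphisms on a simply connected nilpotent Lie group $N$, and let $p\colon K\ltimes N\to K$ be the quotient map. Let $G$ be a closed cocompact subgroup of $K\ltimes N$ such that $p(G)$ is dense in $K$. If $M_U(1_G)<\infty$, then $(K,N)$ is a Gelfand pair.
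\end{prop}

\begin{proof}
By Theorem~\ref{thm-ass} there is $a\in C^*(G)^+$ with $1_G(a)=1$ and $\rk(a)=d<\infty$. Let
\[
\St(x_1,\dots,x_{2d})=\sum_{\gamma\in S_{2d}}\operatorname{sgn}(\gamma)\,x_{\gamma(1)}\cdots x_{\gamma(2d)}
\]
be the standard polynomial. It vanishes on $M_d(\C)$ by the Amitsur--Levitzki theorem. Regard the elements $g\in G$ as multipliers of $C^*(G)$. For $\sigma\in\hat G$, the operators $\sigma(aga)$ are all supported on the range of $\sigma(a)$. Hence
\begin{equation}\label{eq-identity}
\St(ag_1a,\dots,ag_{2d}a)=0\qquad(g_1,\dots,g_{2d}\in G)
\end{equation}
in $C^*(G)$. We will let the $g_i$ tend to infinity.

For $r\geq1$, let $N_r$ be $\n$ with the product $x\cdot_ry=\delta_r^{-1}(\delta_r(x)\delta_r(y))$. By the Campbell--Hausdorff formula this is a polynomial in $x$, $y$ and $1/r$. Its value at $r=\infty$ is the product of the graded nilpotent group $N_\infty$ associated to $N$, which has the same step as $N$. For $1\leq r\leq\infty$, Lebesgue measure is a Haar measure on $N_r$, and $K$ acts on $N_r$ by automorphisms. Let $\lambda_r$ be the left regular representation of $N_r$ on $L^2(\n)$, and let $\kappa$ be the natural representation of $K$ on $L^2(\n)$. The map $(r,x)\mapsto\lambda_r(x)$ is strongly continuous on $[1,\infty]\times\n$. For $r<\infty$,
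\[
\Pi_r(xk)=\lambda_r(\delta_r^{-1}(x))\kappa(k)\qquad(x\in N,\ k\in K)
\]
defines a representation of $K\ltimes N$, which we also restrict to $G$.

If $r\to\infty$ and $y_r\to y$ in $K\ltimes N$, then $\Pi_r(y_r)\to\kappa(p(y))$ strongly. By dominated convergence on $C_c(G)$, it follows that $\Pi_r(a)$ converges strongly to $b=(\kappa\circ p)(a)$. Let $P=\int_K\kappa(k)\,dk$. Since $1_G(a)=1$, we have $bP=Pb=P$.

Fix $x_1,\dots,x_{2d}\in\n$. Because $G$ is cocompact, we can write $\delta_r(x_i)=g_{i,r}y_{i,r}$, with $g_{i,r}\in G$ and $y_{i,r}$ in a fixed compact set. Choose a sequence $r\to\infty$ along which all the $y_{i,r}$ converge. Then there are $k_i\in K$ such that
\[
\Pi_r(g_{i,r})=\lambda_r(x_i)\Pi_r(y_{i,r}^{-1})\to\lambda_\infty(x_i)\kappa(k_i)
\]
strongly. Fix also $h_i,h_i'\in G$, put $g_i=h_ig_{i,r}h_i'$ in \eqref{eq-identity}, and apply $\Pi_r$. Multiplication is strongly continuous on bounded sets, so in the limit
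\begin{equation}\label{eq-limit}
\St(bX_1b,\dots,bX_{2d}b)=0,
\end{equation}
where $X_i=\kappa(p(h_i))\lambda_\infty(x_i)\kappa(k_ip(h_i'))$. Since $p(G)$ is dense, \eqref{eq-limit} holds for $X_i=\kappa(l_i)\lambda_\infty(x_i)\kappa(l_i')$ with arbitrary $l_i,l_i'\in K$. The polynomial $\St$ is multilinear, so we may integrate over all the $l_i$ and $l_i'$. This gives
\[
\St\big(P\lambda_\infty(x_1)P,\dots,P\lambda_\infty(x_{2d})P\big)=0\qquad(x_1,\dots,x_{2d}\in N_\infty).
\]

Integrate once more, against functions $f_i\in C_c^\infty(N_\infty)^K$. The operators $\lambda_\infty(f_i)$ commute with $P$, so $\lambda_\infty(\St(f_1,\dots,f_{2d}))P=0$. The range of $P$ contains a smooth, compactly supported approximate identity $(\psi_j)$, and hence $\St(f_1,\dots,f_{2d})=0$.

Now regard $u_1,\dots,u_{2d}\in U(\n_\infty)^K$ as distributions supported at the identity. Take $f_i=u_i*\psi_{j_i}$, and let the indices $j_i$ tend to infinity one at a time. We obtain $\St(u_1,\dots,u_{2d})=0$. By Lemma~\ref{lem-pi}, $U(\n_\infty)^K$ is commutative. By Theorem~\ref{thm-bjr}, $(K,N_\infty)$ is a Gelfand pair, and $N_\infty$ has step at most two. Then so does $N$. Thus the $\delta_r$ are automorphisms of $N$, and $N=N_\infty$.
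\end{proof}

To apply Proposition~\ref{prop-contraction} we use a theorem of Losert \cite{Los}: \emph{a compactly generated group of polynomial growth with no non-trivial compact normal subgroup embeds as a closed cocompact subgroup of a group $K\ltimes N$, where $N$ is a simply connected nilpotent Lie group and $K$ is a compact subgroup of $\Aut N$.}

\begin{proof}[Proof of Theorem~\ref{thm-amenable}]
Since $T$ is compact, $(G/T)^\wedge$ is open in $\hat G$, and so $M_U(1_G)=M_U(1_{G/T})$. Thus (3) implies (2) and (4) by Theorem~\ref{thm-sufficient}, and each of (2) and (4) implies (1). We have to show that (1) implies (3).

Let $C$ be the largest compact normal subgroup of $G$. A normal torus of a connected group is central, so the Lie algebra of $C$ is the sum of $\ft$ and a compact semisimple ideal. Semisimple ideals are direct summands. Hence it is enough to prove that the Lie algebra of $G/C$ is of Gelfand type, and by Remark~\ref{rem-basic}(1) we may assume that $C$ is trivial.

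By Proposition~\ref{prop-typeR} and Remark~\ref{rem-basic}(3), every $\ad X$ has purely imaginary spectrum on $\n_0$. The same is true on $\g/\n_0$, which is compact because $G$ is amenable. Therefore $G$ has polynomial growth \cite{Gui}, and we embed it in $K\ltimes N$ by Losert's theorem. After replacing $K$ by the closure of $p(G)$, we may suppose that $K$ is connected and $p(G)$ is dense. By Proposition~\ref{prop-contraction}, $(K,N)$ is a Gelfand pair.

We next locate $G$ inside the real algebraic group $K\ltimes N$. Let $G^*$ be its Zariski closure there. Then $p(G^*)$ is closed and dense in $K$, so equals $K$. Hence $N/(G^*\cap N)$ is compact. As $G^*\cap N$ is an algebraic subgroup of $N$, it equals $N$. Thus $G$ is Zariski dense, and by Chevalley's theorem \cite[Corollary~7.9]{Bor}, $\g$ contains the derived algebra of $\fk\ltimes\n$. In particular it contains the ideal
\[
\n'=[\fk,\n]+[\n,\n].
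\]
Let $\fa$ be a $K$-invariant complement of $\n'$ in $\n$. It is fixed pointwise by $K$. Let $(X_i)$ be an orthonormal basis of $\fv_1$ for a $K$-invariant inner product. For $X\in\fa$, both $X$ and $\sum X_i^2$ lie in the commutative algebra $U(\n)^K$. Since $[\n,\n]$ is central,
\[
0=\Big[X,\sum_iX_i^2\Big]=2\sum_i[X,X_i]X_i .
\]
By the Poincar\'e--Birkhoff--Witt theorem each $[X,X_i]$ is $0$, so $\fa$ is central. It follows that
\[
K\ltimes N=(K\times\exp\fa)\ltimes N'\quad\text{and}\quad G=H\ltimes N',\quad\text{where } H=G\cap(K\times\exp\fa).
\]
The group $H$ is connected, has compact Lie algebra, and acts on $N'$ through the dense subgroup $p(H)$ of $K$. Moreover $K$ acts faithfully on $N'$, and $(K,N')$ is a Gelfand pair because $U(\n')^K\subset U(\n)^K$.

It remains to prove that the orbits of $H$ in $N'$ are compact. Suppose not, and choose $a\in C^*(G)$ with $1_G(a)=1$ and $\rk(a)=d<\infty$. By Lemma~\ref{lem-orbits}(2), applied to $\n'$, the group $\Lambda$ has non-zero elements arbitrarily close to $0$ in $\h^*$. So there is $\chi\in\Lambda\setminus\{1\}$ such that
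\[
(\chi^j\circ p)(a)\neq0\qquad(0\leq j\leq d).
\]
As a $K$-module, $U(\n')$ is isomorphic to the algebra of polynomials on $\n'$. Hence it contains an element $u\neq0$ of weight $\chi$, and $u^d\neq0$. Convolving $u$ with a $K$-invariant approximate identity, we obtain $f\in C_c^\infty(N')$ of weight $\chi$ whose $d$th convolution power is non-zero. The convolution of this power with the Haar measure of $K$ is a non-zero element of $C_c(K\ltimes N')$. So there exist an irreducible representation $\Pi$ of $K\ltimes N'$ and a $K$-fixed vector $\xi$ such that $\Pi(f)^d\xi\neq0$. The vectors $\xi_j=\Pi(f)^j\xi$, $0\leq j\leq d$, are non-zero. Their weights $\chi^j$ are distinct because $K$ is connected.

Let $\delta_r$ now denote the dilations of $N'$, which are automorphisms, and put
\[
\sigma_r(xh)=\Pi\big(\delta_r(x)p(h)\big)\qquad(x\in N',\ h\in H).
\]
For $r>0$ this is a representation of $G$, and it is irreducible because $p(H)$ is dense. So $\rank\sigma_r(a)\leq d$. As $r\to0$, $\sigma_r(a)$ converges strongly to $(\Pi|_K\circ p)(a)$, which therefore also has rank at most $d$. But this operator multiplies each of the $d+1$ independent vectors $\xi_j$ by a non-zero scalar. This contradiction completes the proof.
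\end{proof}

\section{Characterising bounded trace for $C^*(G)$ and $C^*_r(G)$}

We now drop the assumption of amenability.

\begin{thm}\label{thm-main}
Let $G$ be a connected Lie group, and consider the conditions:
\begin{enumerate}
\item $\g$ is of Gelfand type;
\item $C^*(G)$ has bounded trace;
\item $C^*_r(G)$ has bounded trace;
\item $\g/\ft$ is of Gelfand type.
\end{enumerate}
Then \textup{(1)} $\Longrightarrow$ \textup{(2)} $\Longrightarrow$ \textup{(3)} $\Longrightarrow$ \textup{(4)}. The four conditions are equivalent if $\ft\cap[\g,\g]=0$, and in particular if $G$ is simply connected or linear.
\end{thm}

Suppose that $\g=\s\oplus\fr$, where $\s$ is semisimple without compact ideals and the connected subgroup $R$ with Lie algebra $\fr$ is amenable. Then $R$ is closed, being the identity component of the centraliser of $\s$, and $T$ is the largest central torus of $R$. Let $S$ be simply connected with Lie algebra $\s$, and let $\iota\colon S\to G$ be the natural homomorphism. Then $Z=\iota^{-1}(R)$ is discrete and central in $S$. Each $\rho\in\hat R$ determines a character $\chi_\rho=\rho\circ\iota|_Z$ of $Z$, which depends continuously on $\rho$. For $\sigma\in\hat S$, the representation $\sigma\otimes\rho$ of $S\times R$ factors through $G$ if and only if $Z$ acts in $\sigma$ by $\chi_\rho$.

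\begin{lemma}\label{lem-radical}
In this situation, let $A$ be a quotient of $C^*(G)$, and let $\sigma\in\hat S$ satisfy $\sigma\otimes1_R\in\hat A$. Suppose that, for every sequence $\rho_n\to1_R$ in $\hat R$, there is a sequence $\sigma_n\to\sigma$ in $\hat S$ with $\sigma_n\otimes\rho_n\in\hat A$ eventually. Then $M_U(1_R)$ is at most the upper multiplicity of $\sigma\otimes1_R$ in $\hat A$.
\end{lemma}

\begin{proof}
By \cite[Lemma~1.2]{AK} we can choose $\rho_n\to1_R$ with $M_L(1_R,(\rho_n))=M_U(1_R)$. In $C^*(S\times R)=C^*(S)\otimes C^*(R)$, \cite[Lemma~A.1]{AaH} gives
\[
M_U(\sigma\otimes1_R,(\sigma_n\otimes\rho_n))\geq M_U(\sigma,(\sigma_n))\,M_L(1_R,(\rho_n))\geq M_U(1_R).
\]
The left-hand side is determined by the convergence of vector states \cite[Lemma~5.2]{ASS}, and so has the same value in the quotient $A$. There it is at most $M_U(\sigma\otimes1_R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
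Theorem~\ref{thm-sufficient} shows that (1) implies (2), and (2) implies (3) by passing to a quotient.

(3) $\Longrightarrow$ (4). By Proposition~\ref{prop-typeR} and Remark~\ref{rem-basic}(3), every $\ad X$ has purely imaginary spectrum on $\n_0$. Let $\s$ be the sum of the non-compact simple ideals of a Levi subalgebra. It is generated by elements which act diagonalisably over $\R$, so it centralises $\n_0$. It acts trivially on the radical modulo $\n_0$, and hence, by complete reducibility, on the whole radical. Thus $\g=\s\oplus\fr$ as above.

Let $\sigma\in\hat S$ be weakly contained in $\Ind_Z^S1$, and let $\rho_n\to1_R$. Then $\Ind_Z^S\chi_{\rho_n}\to\Ind_Z^S1$, so there are irreducible representations $\sigma_n\to\sigma$ with $\sigma_n$ weakly contained in $\Ind_Z^S\chi_{\rho_n}$. Now $\sigma_n\otimes\rho_n$ is weakly contained in
\[
(\Ind_Z^S\chi_{\rho_n})\otimes\rho_n\simeq\Ind_R^G\rho_n,
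\]
which is a tempered representation of $G$ because $R$ is amenable. The same applies to $\sigma\otimes1_R$. So Lemma~\ref{lem-radical}, with $A=C^*_r(G)$, gives $M_U(1_R)<\infty$. By Theorem~\ref{thm-amenable}, $\fr/\ft$ is of Gelfand type, and hence so is $\g/\ft$.

If $\ft\cap[\g,\g]=0$, then $\g\cong\ft\oplus\g/\ft$. An abelian summand can be absorbed into $\h$, so (4) implies (1). If $G$ is simply connected, then so are its connected normal subgroups, and $\ft=0$. If $G$ is linear, then an element of $\ft\cap[\g,\g]$ acts both semisimply and nilpotently in a faithful finite-dimensional representation, and so is $0$.
\end{proof}

For non-amenable groups the trivial representation does not detect all of $\g$, because of relative property (T). Following Cornulier \cite{Cor}, let $S_{nc}$ be the product of the non-compact simple factors of a Levi subgroup of $G$, let $S_T$ be the product of those which have property (T), and let $R_T$ be the closure of $S_T[S_{nc},\operatorname{Rad}G]$. Cornulier proves that $R_T$ is normal and that the pair $(G,R_T)$ has relative property (T).

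\begin{thm}\label{thm-trivial}
Let $G$ be a connected Lie group, and let $G'$ be the quotient of $G/R_T$ by its largest central torus. Then $M_U(1_G)=1$ if the Lie algebra of $G'$ is of Gelfand type, and $M_U(1_G)=\infty$ otherwise.
\end{thm}

\begin{proof}
By relative property (T), $(G/R_T)^\wedge$ is a neighbourhood of $1_G$ in $\hat G$. So we may assume that $R_T$ is trivial, and then $M_U(1_G)=M_U(1_{G'})$. The first assertion now follows from Theorem~\ref{thm-sufficient}.

Since $R_T$ is trivial, $\g=\s\oplus\fr$ as in Lemma~\ref{lem-radical}, and each simple ideal of $\s$ is $\mathfrak{so}(m,1)$ with $m\geq3$ or $\mathfrak{su}(m,1)$ with $m\geq1$. We check the hypothesis of that lemma for $A=C^*(G)$ and $\sigma=1_S$. If $\rho_n\to1_R$, then the $\chi_{\rho_n}$ extend to characters $\chi_n\to1$ of the centre of $S$. We need $\sigma_n\to1_S$ with central character $\chi_n$, and may work in one simple factor at a time.

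In the orthogonal case the centre is finite, so $\chi_n=1$ eventually and we take the trivial representation. In the unitary case the centre is infinite cyclic. For $s>0$, the kernel $(1-\langle z,w\rangle)^{-s}$ on the unit ball of $\C^m$ is positive definite, and its Hilbert space carries the irreducible scalar holomorphic representation $\omega_s$ of the universal cover of $SU(m,1)$. A generator of the centre acts by $e^{ics}$ for a fixed real $c\neq0$. The matrix coefficient of the constant function tends to $1$ locally uniformly as $s\to0$. So we can take for $\sigma_n$ the trivial representation, $\omega_{s_n}$ or $\bar\omega_{s_n}$, for a suitable sequence $s_n\to0$.

Thus $M_U(1_R)\leq M_U(1_G)$. If the latter is finite, then $\g/\ft=\s\oplus\fr/\ft$ is of Gelfand type by Theorem~\ref{thm-amenable}.
\end{proof}

For algebraic groups the criterion takes a classical form. Recall that $(G,K)$ is a Gelfand pair if the $K$-bi-invariant integrable functions on $G$ commute.

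\begin{cor}\label{cor-algebraic}
Let $G$ be the identity component of the group of real points of a linear algebraic group over $\R$, and let $K$ be a maximal compact subgroup of $G$. Then $C^*(G)$ has bounded trace if and only if $(G,K)$ is a Gelfand pair.
\end{cor}

\begin{proof}
Write $G=L\ltimes N$, with $N$ the unipotent radical and $L\supset K$ reductive. Then $L$ is an almost direct product $L_1K_1$, where $K_1$ is compact and connected, and $L_1$ is generated by the non-compact simple factors and the split part of the centre.

We claim that each of the two conditions forces $L_1$ to centralise $N$. For bounded trace this follows from Proposition~\ref{prop-typeR}. Suppose that $(G,K)$ is a Gelfand pair. Put $W=N/[N,N]$, and give $W^*$ a $K$-invariant Euclidean norm. Let $\Pi$ be the representation of $G$ on $L^2(W^*)$ in which $W$ acts by multiplication by characters and $L$ acts by substitution. On the $K$-fixed vectors, the compression of $\Pi(l)$, $l\in L$, commutes with multiplication by radial test functions. So if $\phi,\psi\geq0$ are radial test functions with $\phi\psi=0$, then
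\[
\langle\Pi(l)\psi,\phi^2\rangle=\langle\Pi(l)(\phi\psi),\phi\rangle=0.
\]
Hence $L$ preserves the norm. Thus $L_1$ acts trivially on $W$, and therefore on $N$. This proves the claim.

We may now assume that $G$ is a quotient of $L_1\times(K_1\ltimes N)$ by a finite central subgroup. Since $(L_1,K\cap L_1)$ is a symmetric pair, $(G,K)$ is a Gelfand pair if and only if $(K_1,N)$ is. In that case $\g$ is of Gelfand type, and Theorem~\ref{thm-sufficient} applies. Conversely, if $C^*(G)$ has bounded trace, apply Proposition~\ref{prop-contraction} to $G/L_1=(L/L_1)\ltimes N$.
\end{proof}

\begin{cor}\label{cor-fell}
Let a compact connected Lie group $K$ act by automorphisms on a simply connected nilpotent Lie group $N$, and let $G=K\ltimes N$.
\begin{enumerate}
\item $C^*(N)\rtimes K$ has bounded trace if and only if the fixed-point algebra $C^*(N)^K$ is commutative.
\item In that case, the upper multiplicity in $\hat G$ of $\tau\in\hat K$ is the largest multiplicity $m(\tau)$ with which $\tau$ occurs in a restriction $\Pi|_K$, $\Pi\in\hat G$.
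\item $C^*(N)\rtimes K$ is a Fell algebra if and only if $\Pi|_K$ is multiplicity free for every $\Pi\in\hat G$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem~\ref{thm-sufficient} and Proposition~\ref{prop-contraction}. Let $e\in C^*(K)$ be a minimal projection belonging to $\tau$. Then $\rk(ex)\leq m(\tau)$ for all $x\in C^*(G)$. So $M_U(\Pi)\leq m(\tau)$ whenever $\tau$ occurs in $\Pi|_K$. This gives one inequality in (2), and the sufficiency in (3).

Now suppose that $(K,N)$ is a Gelfand pair, and let $a\in C^*(G)$ satisfy $\tau(a)\neq0$. For $\Pi\in\hat G$, the dilation argument at the end of the proof of Theorem~\ref{thm-amenable} shows that $\rank(\Pi|_K\circ p)(a)\leq\rk(a)$. So $\tau$ occurs at most $\rk(a)$ times in $\Pi|_K$. Hence $m(\tau)\leq M_U(\tau)$, which proves (2). The necessity in (3) follows from (1) and (2).
\end{proof}

The necessary condition in Theorem~\ref{thm-main} needs no assumption of connectedness or smoothness.

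\begin{cor}\label{cor-general}
Let $G$ be a locally compact group, and let $C$ be the largest compact normal subgroup of its identity component $G_0$. If $C^*_r(G)$ has bounded trace, then the Lie algebra of $G_0/C$ is of Gelfand type. This applies to every stability group of a second countable locally compact transformation group whose $C^*$-algebra has bounded trace.
\end{cor}

\begin{proof}
By the Gleason--Yamabe theorem, $G$ has an open subgroup $G_1$ with a compact normal subgroup $C_1$ such that $G_1/C_1$ is a connected Lie group. Then $G_1/C_1\cong G_0/(G_0\cap C_1)$, so $G_0/C$ is a quotient of $G_1$ by a compact subgroup. Hence $C^*_r(G_0/C)$ is a quotient of the subalgebra $C^*_r(G_1)$ of $C^*_r(G)$, and has bounded trace. Since $G_0/C$ has no non-trivial central torus, Theorem~\ref{thm-main} applies.

If a transformation group has a bounded-trace $C^*$-algebra, then its orbits are locally closed \cite[Theorem~3.3]{Goot}. So, for each stability group $G$, the algebra $C^*(G)$ is stably isomorphic to a subquotient, and has bounded trace.
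\end{proof}

\section{Examples}\label{sec-examples}

Our first example shows that a compact group can remove infinite multiplicities. This cannot happen when the action on the primitive ideal space is free \cite[Corollary~2.4]{AaH}.

\begin{example}\label{ex-heisenberg}
Let $\mathbb H_n=\C^n\times\R$ be the Heisenberg group, with the usual basis $X_j,Y_j,Z$ of its Lie algebra. The liminal algebra $C^*(\mathbb H_n)$ does not have bounded trace. The invariants of the torus $\T^n$ in the enveloping algebra are generated by the commuting elements $X_j^2+Y_j^2$ and $Z$. So $C^*(\mathbb H_n)\rtimes\T^n$ has bounded trace, and by \eqref{eq-rank} it is even a Fell algebra. On the other hand, the scalar circle $\T\subset\T^n$ fixes all the elements $(X_j+iY_j)(X_k-iY_k)$, which do not commute when $n\geq2$. So $C^*(\mathbb H_n)\rtimes\T$ has bounded trace only for $n=1$.
\end{example}

\begin{example}\label{ex-dense}
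Let $\theta$ be irrational, and let $H=SU(2)\times SU(2)\times\R$ act on $N=\C^2\oplus\C^2$ by
\[
(u,v,t)\cdot(z,w)=(e^{it}uz,\,e^{i\theta t}vw).
\]
The image of $H$ is a proper dense subgroup of $U(2)\times U(2)$, but the orbits are products of spheres. So $C^*(H\ltimes N)$ has bounded trace, although the cocompact subgroup $\R\ltimes N$ has the Mautner group as a quotient and is not of Type I.
\end{example}

Finally we show that the hypothesis $\ft\cap[\g,\g]=0$ in Theorem~\ref{thm-main} cannot be omitted.

\begin{example}\label{ex-torus}
Let $L$ be the quotient of $\mathbb H_1$ by an infinite cyclic central subgroup. Then $C^*(L)$ is the direct sum of $C_0(\R^2)$ and countably many copies of $\K$. So $L$ satisfies (2). It does not satisfy (1), because $C^*(\mathbb H_1)$ does not have bounded trace.

Write $L=\R\ltimes(\R\times\T)$, and let $L$ act on $\mathbb H_1$ by rotations, through its quotient by the normal subgroup $\R\times\T$. Put $G=L\ltimes\mathbb H_1$. The largest central torus $T$ of $G$ is the centre of $L$, and $G/T=\R^2\ltimes\mathbb H_1$. By Example~\ref{ex-heisenberg}, $G$ satisfies (4). However, the quotient of $C^*(G)=C^*_r(G)$ belonging to a non-trivial character of $T$ is
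\[
\big(C_0(\R)\otimes C^*(\mathbb H_1)\big)\rtimes\R,
\]
where $\R$ acts by translation on the first factor. This action is free on the primitive ideal space, and the coefficient algebra does not have bounded trace. By \cite[Corollary~2.4]{AaH}, $G$ does not satisfy (3).
\end{example}

\appendix
\section{Polynomial identities in enveloping algebras}

The following lemma was used in Proposition~\ref{prop-contraction}. Its proof is a standard device from the valuation theory of division algebras.

\begin{lemma}\label{lem-pi}
Let $\g$ be a finite-dimensional Lie algebra, and let $B$ be a unital subalgebra of $U(\g)$ on which a standard polynomial vanishes. Then $B$ is commutative.
\end{lemma}

\begin{proof}
The algebra $B$ has no zero divisors. By Posner's theorem \cite[13.6.5]{McR}, inverting its non-zero central elements gives a division algebra $Q$ which is finite dimensional over its centre $F$. Extend the usual degree on $U(\g)$ from $B$ to $Q$ by $\deg(bz^{-1})=\deg b-\deg z$, with $\deg0=-\infty$. The graded algebra of $U(\g)$ is a commutative domain, so for non-zero $x,y\in Q$ we have
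\begin{gather*}
\deg(xy)=\deg x+\deg y,\qquad \deg(x+y)\leq\max\{\deg x,\deg y\},\\
\deg(xy-yx)<\deg x+\deg y.
\end{gather*}
In particular, $\deg(y-y')<\deg y$ whenever $y'$ is conjugate to $y\neq0$.

Let $x\in Q$ have minimal polynomial of degree $m$ over $F$. By Wedderburn's factorisation theorem \cite[Theorem~16.9]{Lam}, this polynomial is a product of factors $t-x_i$, where $x_1,\dots,x_m$ are conjugates of $x$ in $Q$. Hence $z=m^{-1}\sum_ix_i$ belongs to $F$. Put $y=x-z$ and $y_i=x_i-z$. The $y_i$ are conjugates of $y$ with sum $0$, so $my=\sum_i(y-y_i)$. If $y\neq0$, then the right-hand side has smaller degree than the left. So $x=z\in F$, and $Q$ is commutative.
\end{proof}

\end{document}
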